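\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fi}{\mathscr{F}^{-1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Damped oscillations with degenerate phase]{Exact $L^p-L^q$ rates for evolution equations with damped oscillations and degenerate phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact order of the $L^p-L^q$ norms of the propagators of Schr\"odinger-type and wave-type equations with a homogeneous phase $w$ and a damping that does not cancel the oscillations. For $1\le p\le q\le2$ and in the dual range, nothing is assumed on the Hessian of $w$, and the power rate depends on it only through its largest rank $r$. For $p<2<q$ we assume that the rank is constant, and we show that this cannot be dropped. The limit case left open by D'Abbicco and Ebert is included, with the exact power of the logarithm. For waves in three dimensions, the logarithm is absent if and only if $w$ is a norm. The main tool is the bound $\|\Fi(\psi e^{i\lambda w})\|_{L^1}\lesssim\lambda^{r/2}$ for every smooth phase. Its proof also removes the smooth factorization condition from an estimate of Seeger, Sogge and Stein.
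\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the $L^p-L^q$ norms of the propagators of the Schr\"odinger-type problem
\begin{equation}\label{eq:S}
u_t+Au=iL_wu,\qquad u(0,\cdot)=u_0,
\end{equation}
and of the wave-type problem
\begin{equation}\label{eq:W}
u_{tt}+L_{w^2}u+Au_t=0,\qquad u(0,\cdot)=0,\quad u_t(0,\cdot)=u_1.
\end{equation}
The operators $L_w$, $L_{w^2}$ and $A$ are the Fourier multipliers on $\R^n$ with symbols $w$, $w^2$ and $a$. The phase $w\in\mathcal C^\infty(\R^n\setminus\{0\})$ is real and positively homogeneous of degree $\sigma>0$. In \eqref{eq:W} it is also positive. We write $H_w$ for its Hessian matrix, and
\[ r=\max_{\xi\neq0}\rank H_w(\xi). \]
The damping $a\in\mathcal C^{n+1}(\R^n\setminus\{0\})$ is positive and satisfies
\begin{equation}\label{eq:a}
a(\xi)\ge c|\xi|^\theta,\qquad |\partial^\gamma a(\xi)|\le C|\xi|^{\theta-|\gamma|},\quad |\gamma|\le n+1,
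\end{equation}
in one of the two regimes of damped oscillations:
\begin{itemize}
\item[(L)] \eqref{eq:a} holds near the origin, with $\theta>\sigma$;
\item[(H)] \eqref{eq:a} holds outside a compact set, with $0<\theta<\sigma$.
\end{itemize}

D'Abbicco and Ebert \cite{DE} proved $L^p-L^q$ estimates for both problems when $H_w$ has everywhere rank $n$, or rank $n-1$ if $\sigma=1$. They showed optimality for radial phases. In a limit case with $p=1$ or $q=\infty$ their estimates lose an arbitrarily small power of $t$. They settled that case for $w=c|\xi|$ and for a few pairs $(p,q)$, and left it open otherwise. Later, D'Abbicco, Ebert and Lagioia \cite{DEL} treated inhomogeneous phases with convex level sets of finite type, for $p\le2\le q$. D'Abbicco and Lagioia \cite{DL} treated dampings that are bounded at high frequencies, for nonsingular $H_w$.

Here we give estimates from above and from below of the same order, without symmetry assumptions and in the limit case too. When $q\le2$ or $p\ge2$, they hold for every phase. When $p<2<q$ and the rank varies, we do not find the exact order, but we prove that it is not determined by $r$.

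\subsection{Estimates for Fourier multipliers}

Let $M_p^q$ be the space of Fourier multipliers from $L^p$ to $L^q$, and $M(H^1,L^q)$ the space of those from the real Hardy space $H^1$ to $L^q$. For $1\le p\le q\le\infty$ we put
\[ \delta=\frac1p-\frac1q,\qquad d=d(p,q)=\frac n\sigma\,\delta+r\max\Big\{\frac12-\frac1p,\ \frac1q-\frac12\Big\}. \]
We call $(p,q)$ \emph{admissible} if $q\le2$, or $p\ge2$, or $H_w$ has constant rank. Under the assumptions of \cite{DE} every pair is admissible, and $d$ is the exponent used there.

The first result is local and does not require homogeneity.

\begin{Thm}\label{thm:loc}
Let $w$ be real and smooth in an open set $\Omega\subset\R^n$, with $\rank H_w\le r$, and let $\psi\in\mathcal C_c^\infty(\Omega)$. If $1\le p\le q\le2$, then
\[ \|\psi e^{i\lambda w}\|_{M_p^q}\lesssim\lambda^{r\left(\frac1q-\frac12\right)},\qquad\lambda\ge1. \]
The reverse inequality holds if the rank is $r$ at some point where $\psi\ne0$.
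\end{Thm}

\begin{Thm}\label{thm:mult}
Let $w$ be homogeneous as above, with $r\ge1$, and let $(p,q)$ be admissible, with $q<\infty$. Let $\phi\in S^{-b\sigma}$ vanish near the origin. If $b\ge d$, then $\phi e^{iw}$ belongs to $M_p^q$ when $p>1$, and to $M(H^1,L^q)$ when $p=1$. If $b<d$ and $\phi=|\xi|^{-b\sigma}$ for large $|\xi|$, it does not.
\end{Thm}

With $n$ in place of $r$, or $n-1$ if $\sigma=1$, the positive part of Theorem~\ref{thm:mult} goes back to \cite{Mi,Pe,SSS}; see \cite[Theorem 1]{DE}. For $\sigma=1$ and smaller $r$, Seeger, Sogge and Stein \cite{SSS} obtained the $L^p$ bound under their \emph{smooth factorization condition}. This condition asks that the planes on which $\nabla w$ is constant extend smoothly across the points where the rank drops. Ruzhansky proved that their orders are sharp \cite{Ru1}. He also showed that, for analytic phases, the condition is automatic in low dimension or low rank, but fails in general \cite{Ru2,Ru3}. We need no such condition, even for variable coefficients (Corollary~\ref{cor:FIO}).

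\subsection{Results for damped Schr\"odinger-type equations}

The solution of \eqref{eq:S} is given by $\hat u=\hat K_0\hat u_0$, where $\hat K_0(t,\xi)=e^{itw-ta}$. Fix $\chi\in\mathcal C_c^\infty(\R^n)$, equal to $1$ near the origin, and put
\[ \Lambda=t^{1-\frac\sigma\theta}. \]
Note that $\Lambda\to\infty$ both as $t\to\infty$ in (L) and as $t\to0$ in (H).

\begin{Thm}\label{thm:S}
Let $r\ge1$ and let $(p,q)$ be admissible. Put $\kappa=1-\delta$ if $d=0$ and either $p=1$ or $q=\infty$. Put $\kappa=0$ otherwise. In case {\rm(L)},
\[ \|\chi\hat K_0(t,\cdot)\|_{M_p^q}\approx t^{-\frac n\sigma\delta}\,\Lambda^{d_+}(\log\Lambda)^\kappa\qquad\text{as }t\to\infty. \]
In case {\rm(H)}, for $0\le s\le(1-\theta/\sigma)d_+$,
\[ \|(1-\chi)\langle\xi\rangle^{-s\sigma}\hat K_0(t,\cdot)\|_{M_p^q}\approx t^{s-\frac n\sigma\delta}\,\Lambda^{d_+-s}(\log\Lambda)^\kappa\qquad\text{as }t\to0. \]
\end{Thm}

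The factor $\langle\xi\rangle^{-s\sigma}$ corresponds to data in the Bessel potential space $H^{s\sigma,p}$.

\subsection{Results for damped wave-type equations}

The solution of \eqref{eq:W} is given by $\hat u=\hat K_1\hat u_1$, where
\[ \hat K_1(t,\xi)=e^{-ta/2}\,\frac{\sin\big(t\sqrt{w^2-a^2/4}\big)}{\sqrt{w^2-a^2/4}}. \]
Since $w>0$, we have $r=n$ if $\sigma\neq1$, and $r=n-1$ if $\sigma=1$. Indeed, at a point $\xi_0$ of $\{w=1\}$ farthest from the origin, $H_w$ is positive definite on $\xi_0^\perp$, and $H_w\xi_0=(\sigma-1)\nabla w$ is parallel to $\xi_0$. So for \eqref{eq:W} the powers of $t$ are those of \cite{DE}. What is new is their optimality for every phase, and the limit case $d=1$.

\begin{Thm}\label{thm:W}
Let $w>0$ and let $(p,q)$ be admissible. Put $\kappa=0$, unless $d=1$ and either $p=1$ or $q=\infty$. In that limit case put
\[ \kappa=\begin{cases}0&\text{if $\sigma=1$, $n\in\{1,3\}$ and $w$ is a norm,}\\ 1&\text{if $\sigma=1$, $n\in\{1,3\}$ and $w$ is not a norm,}\\ 1-\delta&\text{otherwise.}\end{cases} \]
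In case {\rm(L)},
\[ \|\chi\hat K_1(t,\cdot)\|_{M_p^q}\approx t^{1-\frac n\sigma\delta}\,\Lambda^{(d-1)_+}(\log\Lambda)^\kappa\qquad\text{as }t\to\infty. \]
In case {\rm(H)}, for $0\le s\le(1-\theta/\sigma)(d-1)_+$,
\[ \|(1-\chi)\langle\xi\rangle^{-s\sigma}\hat K_1(t,\cdot)\|_{M_p^q}\approx t^{1+s-\frac n\sigma\delta}\,\Lambda^{(d-1)_+-s}(\log\Lambda)^\kappa\qquad\text{as }t\to0. \]
\end{Thm}

Here ``norm'' means that $w$ is even and convex. The curvature of $\{w=1\}$ may vanish, even to infinite order.

The restriction to admissible pairs cannot be removed. From now on, $\nu=0$ refers to \eqref{eq:S} and $\nu=1$ to \eqref{eq:W}.

\begin{Thm}\label{thm:nec}
Let $s=0$. The estimates from above in Theorem~\ref{thm:S} $(\nu=0)$ and Theorem~\ref{thm:W} $(\nu=1)$ fail by a power of $\Lambda$ in the following situations.
\begin{itemize}
\item[(i)] The rank of $H_w$ is not constant, $r=n$ (or $r=n-1$ if $\sigma=1$), $p<2$, $q=p'$ and $d\ge\nu$.
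\item[(ii)] $\nu=0$, $n\ge2$, $p<2<q$, and $w=(\sum_j\xi_j^{2N})^{1/(2N)}$ with $N$ large.
\end{itemize}
\end{Thm}

\subsection{Plan of the paper}
\begin{itemize}
\item \S\ref{sec:ex} applies the results to three models.
\item \S\ref{sec:tools} states the main multiplier estimate and three lemmas.
\item \S\ref{sec:mult} proves that estimate, and Theorems~\ref{thm:loc} and~\ref{thm:mult}.
\item \S\ref{sec:upper} proves the estimates from above in Theorems~\ref{thm:S} and~\ref{thm:W}.
\item \S\ref{sec:opt} proves the estimates from below, and Theorem~\ref{thm:nec}.
\item \S\ref{sec:lemmas} proves the three lemmas.
\end{itemize}

\subsection{Notation}

We write $f\lesssim g$ for $f\le Cg$, and $f\approx g$ for $f\lesssim g\lesssim f$. The symbol $O(\lambda^{-\infty})$ means $O(\lambda^{-k})$ for every $k$. We put $x_+=\max\{x,0\}$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The class $S^{b}$ consists of the smooth $\phi$ with $|\partial^\gamma\phi|\lesssim\langle\xi\rangle^{b-|\gamma|}$ for all $\gamma$. The open ball of $\R^n$ with center $0$ and radius $k$ is $B_k$.

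We fix a smooth, radial, nonincreasing $\chi_0$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$, and we put $\psi_k(\xi)=\chi_0(2^{-k}\xi)-\chi_0(2^{1-k}\xi)$. The same symbols denote the corresponding even functions of one variable.

\section{Examples}\label{sec:ex}

\subsection{Anisotropic waves with viscoelastic damping}
Let $n=3$, $\sigma=1$ and $A=-\Delta$ in \eqref{eq:W}. As $t\to\infty$, the low-frequency $L^1-L^1$ norm is of order $t$ for the degenerate phase $w=(\xi_1^4+\xi_2^4+\xi_3^4)^{1/4}$. It is of order $t\log t$ for $w=|\xi|+\xi_1/2$, although this phase satisfies all the assumptions of \cite{DE}.

\subsection{The plate equation}
Let $n\ge2$, $w=|\xi|^2$ and $\theta>2$ in \eqref{eq:W}. Then $d(1,q)=n/(2q)$, so the limit case is $q=n/2$. The low-frequency $L^1-L^{n/2}$ norm is of order $t^{2-n/2}(\log t)^{2/n}$.

\subsection{A phase with vanishing Hessian determinant}
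Let $n=5$, $a=|\xi|^4$, and let $w=\xi_1\xi_4^2+\xi_2\xi_4\xi_5+\xi_3\xi_5^2$ be Perazzo's cubic in \eqref{eq:S}. Then $r=4$. For $(\xi_4,\xi_5)\ne0$ the kernel of $H_w$ is spanned by $(\xi_5^2,-2\xi_4\xi_5,\xi_4^2,0,0)$, whose direction has no limit as $(\xi_4,\xi_5)\to0$. The low-frequency $L^1-L^1$ norm is of order $t^{1/2}$. The exponent of \cite{DE}, with $n$ in place of $r$, gives only $t^{5/8}$.

\section{Multiplier theorems}\label{sec:tools}

Since $M_p^q=M_{q'}^{p'}$, we assume in the proofs of Theorems~\ref{thm:loc}--\ref{thm:W} that $1/p+1/q\ge1$. Then $d=\frac n\sigma\delta+r(\frac1q-\frac12)$. We use freely the relations
\[ \|m(h\,\cdot)\|_{M_p^q}=h^{-n\delta}\|m\|_{M_p^q},\qquad \|m_1m_2\|_{M_p^q}\le\|m_1\|_{M_1^1}\|m_2\|_{M_p^q}, \]
and $\|m\|_{M_1^q}=\|\Fi m\|_{L^q}$. For multipliers supported in a fixed ball, $\|m\|_{M_p^q}\lesssim\|m\|_{M_{p_1}^q}$ when $p\le p_1\le q$.

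If $\tilde\partial_j=\mu_j^{-1}\partial_j$ with $\mu_j>0$, the Cauchy--Schwarz inequality and Plancherel's theorem give
\begin{equation}\label{eq:Bern}
\|\Fi G\|_{L^1}\lesssim(\mu_1\cdots\mu_n)^{1/2}\sum_{|\gamma|\le n}\|\tilde\partial^\gamma G\|_{L^2}.
\end{equation}
If $\rank H_w\ge r$ on $\supp\psi$, stationary phase in $r$ of the variables gives
\begin{equation}\label{eq:Litt}
\|\Fi(\psi e^{i\lambda w})\|_{L^\infty}\lesssim\lambda^{-r/2}.
\end{equation}

Our main estimate is the following.

\begin{Prop}\label{prop:main}
Let $w$ be real and smooth in an open set $\Omega$, with $\rank H_w\le r$ and $r\ge1$. Let $1\le M\le\lambda$. Let $g$ be supported in a fixed compact subset of $\Omega$, with $\|\partial^\gamma g\|_{L^2}\le C_\gamma M^{|\gamma|}$ for all $\gamma$. Then
\[ \|\Fi(ge^{i\lambda w})\|_{L^1}\le C\lambda^{\frac r2}M^{\frac n2-\frac14}. \]
The constant depends on $g$ and $w$ only through finitely many $C_\gamma$ and bounds for finitely many derivatives of $w$.
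\end{Prop}

The proof rests on three lemmas, proved in \S\ref{sec:lemmas}. The first is classical \cite{HN}.

\begin{lemma}\label{lem:leaf}
Let $\Omega$ be open and convex, with $\rank H_w\le r$ in $\Omega$, and let $U\subset\Omega$ be the open set where the rank is $r$. For $y\in U$, let $\Pi(y)$ be the orthogonal projection onto $\ker H_w(y)$, and put $\Theta_v(y)=y+\Pi(y)v$ for $v\in\R^n$. If $\Theta_v(y)\in\Omega$, then $\Theta_v(y)\in U$, the maps $\nabla w$ and $\Pi$ take the same values at $y$ and at $\Theta_v(y)$, and
\begin{equation}\label{eq:leaf}
H_w(\Theta_v(y))\,\Theta_v'(y)=H_w(y).
\end{equation}
\end{lemma}

The other two concern polynomials. Their constants do not depend on the coefficients.

\begin{lemma}\label{lem:contour}
Let $P$ be a real polynomial of degree at most $N$, and let $R\ge1$. If $|\nabla P(\zeta)|\ge5R$ for all $\zeta\in\C^n$ with $|\zeta|\le2$, then
\[ \Big|\int_{B_1}e^{iP(\xi)-R|\xi|^2}\,d\xi\Big|\le C(n,N)\,e^{-R}. \]
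\end{lemma}

A semialgebraic set has \emph{complexity} at most $N$ if it is described by at most $N$ real polynomials of degree at most $N$.

\begin{lemma}\label{lem:vol}
Let $f:\C^n\to\C^n$ be a polynomial map of degree at most $N$, and let $E\subset\{|\zeta|\le N\}$ be semialgebraic of complexity at most $N$. Let $0\le l\le n$, and assume that all minors of $f'$ of order greater than $l$ are bounded by $N$ on $E$. If $1\le R_1\le R_2$ and $B\subset\R^n$ is a ball of radius $R_2$, then
\[ \big|\{x\in B:\ \dist(x,f(E))<R_1\}\big|\le C(n,N)\,R_2^lR_1^{n-l}. \]
\end{lemma}

Several ideas in the proof of Proposition~\ref{prop:main} come from earlier work. The plates, and the choice of their thickness, are those of \cite{SSS}. We replace the finite family of plates used there by an integral over all of them, with polynomial densities, in the spirit of needle decompositions \cite{Kl}. The passage from smooth maps to Taylor polynomials follows Yomdin's quantitative Sard theory \cite{YC}, of which Lemma~\ref{lem:vol} is a complex variant. Lemma~\ref{lem:contour} is a uniform version of the classical method of steepest descent; see \cite{BGZZ} for another use of semialgebraic uniformity in oscillatory integrals.

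\section{Proof of Theorems~\ref{thm:loc} and~\ref{thm:mult}}\label{sec:mult}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
After a partition of unity and a dilation, $\supp g\subset B_1$ and $w$ is smooth near $\overline{B_4}$. We apply Lemma~\ref{lem:leaf} in $B_4$, and put $Z=B_4\setminus U$ and
\[ \eps=(M/\lambda)^{1/2},\qquad\mu=(M\lambda)^{1/2},\qquad\rho=\lambda^{-1/(14n)}. \]
Thus $\lambda\eps=\mu$, $\mu\eps=M$ and $M\le\mu\le\lambda$. Fix $0\le\vartheta\in\mathcal C_c^\infty(B_1)$ with integral $1$, and let $\vartheta_\eps=\eps^{-n}\vartheta(\cdot/\eps)$.

Write $K=\Fi(ge^{i\lambda w})=K_U+K_Z$, where $K_U$ and $K_Z$ are obtained by multiplying $g$ by $\vartheta_\eps*1_U$ and $\vartheta_\eps*1_Z$. Let $X$ be the $\mu\rho^{-3}$-neighborhood of $Y=-\lambda\nabla w(Z\cap B_2)$. Then
\begin{equation}\label{eq:three}
\|K\|_{L^1}\le\|K_U\|_{L^1}+\|K_Z\|_{L^1(\R^n\setminus X)}+\|K\|_{L^1(X)}.
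\end{equation}

\emph{Step 1: the set of maximal rank.} Let $U'=U\cap B_3$ and $|v|\le1$. By Lemma~\ref{lem:leaf}, $\Theta_{-v}\circ\Theta_v$ is the identity on $U'$. Hence $\Theta_v$ maps $U'$ diffeomorphically onto a subset of $U$ that contains $U\cap B_2$. The Jacobian $J(y,v)=\det\Theta_v'(y)$ does not vanish and equals $1$ at $v=0$, so it is positive. Therefore
\[ \omega(y)=\int_{B_1}J(y,v)\,dv\qquad\text{satisfies}\qquad\int_{U'}\omega(y)\,dy\le|B_1|\,|B_4|. \]
The crucial point is that $J$ is a polynomial in $v$ of degree at most $n$. Consequently $|\partial_v^\gamma J(y,v)|\lesssim\omega(y)$ for $|v|\le1$, however irregular $\Pi$ may be.

We change variables by $\Theta_v$ and average over $v$. For $\xi\in B_1$ this gives
\[ \vartheta_\eps*1_U(\xi)=\int_{U'}b_y(\xi)\,dy,\qquad b_y(\xi)=\int\vartheta(v)\,\vartheta_\eps(\xi-y-\Pi(y)v)\,J(y,v)\,dv\ge0. \]
In $B_1$, the function $b_y$ vanishes outside the plate
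\[ T_y=\{\xi\in B_1:\ |(I-\Pi(y))(\xi-y)|\le\eps\}. \]
Fix $y$. Let $\partial_\parallel$ and $\partial_\perp$ denote derivatives in the $n-r$ directions of $\ker H_w(y)$ and in the $r$ orthogonal directions. Put $\tilde\partial=(M^{-1}\partial_\parallel,\mu^{-1}\partial_\perp)$. The derivatives $\partial_\parallel$ of $b_y$ can be moved onto $\vartheta J$ by integrating by parts in $v$, and each $\partial_\perp$ costs $\eps^{-1}$. The $v$-integration is over a set of measure $O(\eps^{n-r})$. Hence
\begin{equation}\label{eq:by}
|\tilde\partial^\gamma b_y|\lesssim M^{-|\gamma|}\,\omega(y)\,\eps^{-r}.
\end{equation}
Let $\ell_y$ be the affine Taylor polynomial of $w$ at $y$. By Lemma~\ref{lem:leaf}, $w-\ell_y$ vanishes to second order on $(y+\ker H_w(y))\cap B_4$. So, on $T_y$,
\[ |\partial_\parallel^\alpha\partial_\perp^\beta(w-\ell_y)|\lesssim\eps^{2-|\beta|},\qquad|\tilde\partial^\gamma\lambda(w-\ell_y)|\lesssim M^{1-|\gamma|}. \]
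Put $g^*=\sum_{|\gamma|\le n}M^{-|\gamma|}|\partial^\gamma g|$, so that $\|g^*\|_{L^2}\lesssim1$. We apply \eqref{eq:Bern} to $gb_ye^{i\lambda(w-\ell_y)}$, and use \eqref{eq:by} whenever a derivative falls on $b_y$:
\[ \|\Fi(gb_ye^{i\lambda w})\|_{L^1}\lesssim(M^{n-r}\mu^r)^{1/2}\Big(\|g^*b_y\|_{L^2}+M^{-1}\omega(y)\eps^{-r}\|g^*\|_{L^2(T_y)}\Big). \]
Since $b_y\lesssim\omega(y)\eps^{-r}$ and $\int_{U'}b_y\,dy\le1$, the Cauchy--Schwarz inequality gives
\[ \int_{U'}\|g^*b_y\|_{L^2}\,dy\lesssim\eps^{-r/2}\Big(\int_{U'}\omega\,dy\Big)^{1/2}\Big(\int_{U'}\!\int(g^*)^2b_y\,d\xi\,dy\Big)^{1/2}\lesssim\eps^{-r/2}. \]
Sobolev's inequality at scale $1/M$ in the $r$ orthogonal variables gives $\|g^*\|_{L^2(T_y)}\lesssim(\eps M)^{r/2}$. As $\mu/\eps=\lambda$ and $r\ge1$, we conclude that
\[ \|K_U\|_{L^1}\lesssim\lambda^{\frac r2}M^{\frac{n-r}2}\big(1+M^{\frac r2-1}\big)\lesssim\lambda^{\frac r2}M^{\frac{n-1}2}. \]

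\emph{Step 2: the set of lower rank, outside $X$.} The derivatives of order $k$ of $g\,\vartheta_\eps(\cdot-y)e^{i\lambda(w-\ell_y)}$ are $O(\eps^{-n}\mu^k)$ in $L^2$, because $\lambda\eps=\mu$, $\lambda\le\mu^2$ and $\eps^{-1}\le\mu$. Hence $\Fi(g\,\vartheta_\eps(\cdot-y)e^{i\lambda w})$ has $L^1$ norm $O(\lambda^{-\infty})$ outside the ball with center $-\lambda\nabla w(y)$ and radius $\mu\rho^{-3}$. Integrating over $y\in Z\cap B_2$, we see that the second term in \eqref{eq:three} is $O(1)$.

\emph{Step 3: the kernel is negligible outside a thin set.} Cover $\overline{B_2}$ by $O(\rho^{-2n})$ balls with centers $y_j\in\overline{B_2}$ and radius $\rho^2$. Let $\{\eta_j\}$ be a subordinate partition of unity with $|\partial^\gamma\eta_j|\lesssim\rho^{-2|\gamma|}$. Let $P_j$ be the Taylor polynomial of $\lambda w$ at $y_j$ of degree $N=14n^2+1$, so that $\lambda^n\rho^{N-1}=1$. Put
\begin{gather*}
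E_j=\{\zeta\in\C^n:\ |\zeta-y_j|\le2\rho\},\\
S=\bigcup_j\{x\in\R^n:\ \dist(x,-\nabla P_j(E_j))<6M\rho^{-3}\}.
\end{gather*}
We claim that $K=O(\lambda^{-\infty})$ uniformly outside $S$. Write $\eta_jge^{i\lambda w}=g_jh_j$, where
\[ g_j=\eta_j\,g\,e^{i(\lambda w-P_j)+\rho^{-3}|\xi-y_j|^2},\qquad h_j=1_{\{|\xi-y_j|\le\rho\}}\,e^{iP_j-\rho^{-3}|\xi-y_j|^2}. \]
We have $\|\partial^\gamma g_j\|_{L^2}\lesssim(M\rho^{-2})^{|\gamma|}$. So $\Fi g_j$ has $L^1$ norm $O(\lambda^{C})$, and $O(\lambda^{-\infty})$ outside the ball of radius $M\rho^{-3}$.

The function $\Fi h_j$ is bounded. If $\dist(x,-\nabla P_j(E_j))\ge5\rho^{-2}$, then Lemma~\ref{lem:contour}, applied to $\rho\,x\cdot\zeta+P_j(y_j+\rho\zeta)$ with $R=1/\rho$, gives $|\Fi h_j(x)|\lesssim e^{-1/\rho}$. The claim follows by convolving and summing over $j$.

\emph{Step 4: the measure of $S\cap X$.} The minors of $H_{P_j}$ of order greater than $r$ are polynomials with coefficients $O(\lambda^n)$ that vanish to order $N-1$ at $y_j$. They are therefore $O(1)$ on $E_j$. By Lemma~\ref{lem:vol} with $l=r$, every ball $B$ of radius $6\mu\rho^{-3}$ satisfies
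\begin{equation}\label{eq:SB}
|S\cap B|\lesssim\rho^{-5n}\mu^rM^{n-r}.
\end{equation}
At the points of $Z\cap E_j$, the minors of $H_{P_j}$ of order at least $r$ are bounded by a constant $C_0$, and $\nabla P_j-\lambda\nabla w=O(1)$. Let $E_j'$ be the semialgebraic subset of $E_j$ where those minors are bounded by $C_0$. Then $Y$ lies within distance $O(1)$ of the union of the sets $-\nabla P_j(E_j')$. We apply Lemma~\ref{lem:vol} to $E_j'$, with $l=r-1$, $R_1=C\mu\rho^{-3}$ and $R_2=C'\lambda\rho^{-3}$. It gives
\[ |X|\lesssim\rho^{-2n}(\lambda/\mu)^{r-1}(\mu\rho^{-3})^n. \]
Taking a maximal $\mu\rho^{-3}$-separated subset of $Y$, we can thus cover $X$ by $O(\rho^{-2n}(\lambda/\mu)^{r-1})$ balls as in \eqref{eq:SB}. Hence
\[ |S\cap X|\lesssim\rho^{-7n}\lambda^{r-1}\mu M^{n-r}=\lambda^rM^{n-r+\frac12}\le\lambda^rM^{n-\frac12}. \]
Finally, $\|K\|_{L^2}\lesssim1$, and $X$ lies in a ball of radius $O(\lambda^2)$. By Step 3,
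\[ \|K\|_{L^1(X)}\lesssim|S\cap X|^{1/2}+1\lesssim\lambda^{\frac r2}M^{\frac n2-\frac14}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
The bound in $M_1^1$ is Proposition~\ref{prop:main} with $M=1$; it is trivial if $r=0$. Interpolation with $M_2^2=L^\infty$ gives the bound in $M_q^q$, hence in $M_p^q$.

For the converse, take $0\le\psi_*\in\mathcal C_c^\infty$, not identically zero, supported where the rank is $r$. By the bound in $M_1^1$ and \eqref{eq:Litt},
\begin{equation}\label{eq:G}
\|\Fi(\psi_*e^{i\lambda w})\|_{L^{q'}}\lesssim\lambda^{-r\left(\frac1q-\frac12\right)},\qquad1\le q\le\infty.
\end{equation}
Apply a multiplier $m$ to a fixed Schwartz function $f$ with $\hat f=1$ on $\supp\psi_*$, and pair the result with the function in \eqref{eq:G}. We get
\begin{equation}\label{eq:test0}
\|m\|_{M_p^q}\gtrsim\lambda^{r\left(\frac1q-\frac12\right)}\Big|\int m\,\psi_*e^{-i\lambda w}\,d\xi\Big|.
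\end{equation}
It remains to take $m=\psi e^{i\lambda w}$, with $\supp\psi_*$ so small that $\int\psi\psi_*\neq0$.
\end{proof}

From now on $w$ is homogeneous and $\supp\psi_*\subset\{1/2<|\xi|<2\}$. By scaling, \eqref{eq:test0} becomes
\begin{equation}\label{eq:test}
\|m\|_{M_p^q}\gtrsim\lambda^d\,\Big|\int m(h\xi)\,\psi_*(\xi)\,e^{-i\lambda w(\xi)}\,d\xi\Big|,\qquad\lambda=h^\sigma\ge1.
\end{equation}
If the rank is constant, interpolation of \eqref{eq:Litt} with $M_2^2$ extends the upper bound of Theorem~\ref{thm:loc} to $q>2$, $p\le q'$. Now let $(p,q)$ be admissible and $k\ge0$. Let $b$ be supported where $|\xi|\approx2^k$, with $|\partial^\gamma b|\le C_b2^{-k|\gamma|}$ for $|\gamma|\le n+1$. By scaling and \eqref{eq:Bern},
\begin{equation}\label{eq:dyadic}
\|be^{\pm iw}\|_{M_p^q}\lesssim C_b\,2^{k\sigma d}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Necessity follows from \eqref{eq:test}, where we may take $f\in H^1$. For sufficiency, by the Mikhlin--H\"ormander theorem on $L^p$ and on $H^1$, we may take $\phi=(1-\chi_0)|\xi|^{-d\sigma}$.

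Let first $p=q=1$, so that $d=r/2$. The operator is bounded on $L^2$, so it suffices to bound it on atoms. Let $f$ have mean zero and support in a ball of radius $\ell$ centered at $0$, with $\|f\|_{L^2}\le\ell^{-n/2}$. For $k\ge1$ put $\lambda=2^{k\sigma}$ and $M=2^k\ell$. The $k$-th dyadic piece of $\Fi(\phi e^{iw}\hat f)$ has $L^1$ norm
\[ \lambda^{-r/2}\|\Fi(ge^{i\lambda w})\|_{L^1},\qquad g(\xi)=\psi_0(\xi)|\xi|^{-r\sigma/2}\hat f(2^k\xi). \]
Moreover,
\begin{equation}\label{eq:atom}
\|\partial^\gamma g\|_{L^2}\lesssim M\quad\text{if }M\le1,\qquad\|\partial^\gamma g\|_{L^2}\lesssim M^{|\gamma|-\frac n2}\quad\text{if }M\ge1.
\end{equation}
By Proposition~\ref{prop:main}, the piece is $O(M)$ if $M\le1$, and $O(M^{-1/4})$ if $1\le M\le\lambda$. If $M>\lambda$, it is $O(\lambda^{-r/2})$ by \eqref{eq:Bern} with all $\mu_j=M$. The sum over $k$ is bounded independently of $\ell$.

Complex interpolation with $L^2$ \cite{FS} now gives the case $1<p=q\le2$. The case $p=q'$, $2<q<\infty$, follows from \eqref{eq:dyadic} and the Littlewood--Paley inequalities. The remaining pairs follow by composing with the Riesz potential that maps $L^p$, or $H^1$ if $p=1$, into $L^{\min\{q,q'\}}$.
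\end{proof}

The same argument gives the $H^1-L^1$ estimate of \cite{SSS} without smooth factorization. We do not use it later.

\begin{Cor}\label{cor:FIO}
Let $r\ge1$. Let $c(y,\xi)$ be a symbol of order $-r/2$ and type $(1,0)$, compactly supported in $y$ and vanishing for $|\xi|\le2$. In a conic neighborhood of $\supp c$, let $\varphi(y,\xi)$ be real, smooth and homogeneous of degree $1$ in $\xi$, with $\det\varphi''_{y\xi}\ne0$ and $\rank\varphi''_{\xi\xi}\le r$. Then $f\mapsto\Fi\int e^{-i\varphi(y,\xi)}c(y,\xi)f(y)\,dy$ is bounded from $H^1$ to $L^1$.
\end{Cor}

\begin{proof}
We may assume that $c$ is supported in the product of a small ball and a small cone. The operator is bounded on $L^2$. Let $f$ be an atom whose ball has radius $\ell$ and contains a point $y_0$ of the $y$-support of $c$. Put $\lambda=2^k$, $M=\lambda\min\{\ell,1\}$, $w=-\varphi(y_0,\cdot)$ and
\[ g(\xi)=\lambda^{r/2}\psi_0(\xi)\int e^{-i\lambda(\varphi(y,\xi)-\varphi(y_0,\xi))}c(y,\lambda\xi)f(y)\,dy. \]
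Each derivative of the exponential produces a factor $\lambda(y-y_0)=O(M)$ times a smooth function. So \eqref{eq:atom} holds: by cancellation if $M\le1$, and by H\"ormander's $L^2$ bound $O(\lambda^{-n/2})$ for nondegenerate oscillatory integral operators \cite[Chapter IX]{St} if $M\ge1$. We conclude as above, since Proposition~\ref{prop:main} is uniform in $y_0$.
\end{proof}

\section{Proof of Theorems~\ref{thm:S} and~\ref{thm:W}: estimates from above}\label{sec:upper}

\subsection{Rescaling}
As in \cite{DE}, we use the homogeneity of $w$. Put $R=\Lambda^{1/\sigma}$. In case (L), put $s=0$ and $c_t(\xi)=\chi(t^{-1/\sigma}\xi)$. In case (H), put
\[ c_t(\xi)=(1-\chi(t^{-1/\sigma}\xi))\,(t^{2/\sigma}+|\xi|^2)^{-s\sigma/2}. \]
The norms in Theorems~\ref{thm:S} and~\ref{thm:W} equal $t^{\nu+s-n\delta/\sigma}\|m\|_{M_p^q}$, where
\[ m(\xi)=t^{-\nu}c_t(\xi)\hat K_\nu(t,t^{-1/\sigma}\xi). \]
So we must prove, as $R\to\infty$, that
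\begin{equation}\label{eq:goal}
\|m\|_{M_p^q}\approx\Lambda^{(d-\nu)_+-s}(\log\Lambda)^\kappa.
\end{equation}
The restriction on $s$ says exactly that $t^{-s}\le\Lambda^{(d-\nu)_+-s}$. For large $R$, the cutoff factor in $c_t$ equals $1$ on $1\le|\xi|\le4R$.

On compact subsets of $\R^n\setminus\{0\}$, the $\mathcal C^{n+1}$ norm of $\hat K_\nu(t,\cdot)$ is $O(e^{-ct})$ as $t\to\infty$, and $O(t^\nu)$ as $t\to0$. Hence changing $\chi$ changes $m$ by a term which is $O(t^{-s})$ in $M_p^q$ and vanishes on $1\le|\xi|\le4R$. Such a term affects none of the arguments below. We may therefore assume that, on $\supp c_t$, the function $\tilde a(\xi)=t\,a(t^{-1/\sigma}\xi)$ satisfies
\[ \tilde a\gtrsim|\xi/R|^\theta,\qquad|\partial^\gamma\tilde a|\lesssim|\xi/R|^\theta|\xi|^{-|\gamma|},\qquad\text{and}\quad\tilde a\le w\ \text{ if }\nu=1. \]
Here and below, $|\gamma|\le n+1$.

For $|\xi|\le2$ we write $m=c_t(1+e)$, where $e$ is an entire function of $(w,\tilde a)$ that vanishes at $(0,0)$. Thus $|\partial^\gamma e|\lesssim|\xi|^{\min\{\sigma,\theta\}-|\gamma|}$. Also, $t^sc_t$ is bounded in $M_1^1$, and $|\partial^\gamma(t^sc_t)|\lesssim|\xi|^{-|\gamma|}$. Summing the dyadic pieces of $c_te$ by \eqref{eq:Bern}, we get
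\begin{equation}\label{eq:low}
\|\chi_0m\|_{M_p^q}\lesssim t^{-s}.
\end{equation}

For $|\xi|\ge1$ we absorb the change of phase caused by the damping into the amplitude. If $\nu=0$, then $m=c_te^{iw}b_+$ with $b_+=e^{-\tilde a}$. If $\nu=1$ and $W=(w^2-\tilde a^2/4)^{1/2}$, then
\[ m=c_t\,\frac{e^{iw}b_+-e^{-iw}b_-}{2iw},\qquad b_\pm=\frac wW\exp\Big(-\frac{\tilde a}2\mp\frac{i\tilde a^2}{4(w+W)}\Big). \]
When $\nu=1$ we have $\tilde a/w\lesssim\min\{1,|\xi/R|^\theta\}$. So, in both cases,
\begin{equation}\label{eq:b}
|\partial^\gamma b_\pm|\lesssim e^{-c|\xi/R|^\theta}|\xi|^{-|\gamma|},\qquad|\partial^\gamma(b_\pm-1)|\lesssim|\xi/R|^\theta|\xi|^{-|\gamma|}.
\end{equation}
By \eqref{eq:dyadic},
\[ \|(1-\chi_0)m\|_{M_p^q}\lesssim\sum_{k\ge1}2^{k\sigma(d-\nu-s)}e^{-c(2^k/R)^\theta}. \]
Note that $s<d-\nu$ if $d>\nu$, and $s=0$ otherwise. Together with \eqref{eq:low}, this proves the estimate from above in \eqref{eq:goal} when $d\ne\nu$.

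\subsection{The limit case}\label{sec:limit}
Let $d=\nu$, so that $s=0$. Let $2^L\le R<2^{L+1}$, and put
\[ m_L=(\chi_0(2^{-L}\xi)-\chi_0(\xi))\,e_\nu=\sum_{k=1}^L\psi_ke_\nu,\qquad e_0=e^{iw},\quad e_1=\frac{\sin w}w. \]
By \eqref{eq:dyadic}, \eqref{eq:low} and \eqref{eq:b},
\begin{equation}\label{eq:model}
\|m-m_L\|_{M_p^q}\lesssim1+\sum_{k\le L}(2^k/R)^\theta+\sum_{k>L}e^{-c(2^k/R)^\theta}\lesssim1.
\end{equation}
It is thus enough to prove that $\|m_L\|_{M_p^q}\lesssim L^\kappa$. If $1<p\le q<\infty$, then $r\ge1$ and this follows from Theorem~\ref{thm:mult}. So let $p=1$. By \eqref{eq:dyadic}, the kernels $k_j=\Fi(\psi_je_\nu)$ are bounded in $L^q$.

\emph{The case $\sigma\ne1$.} We first check that $\nabla w$ never vanishes. This is clear if $w>0$, so let $\nu=0$. Then $d(1,q)=0$ forces $q>2$, so the rank is constant. It also forces $d(1,\infty)\le0$, that is, $\sigma\ge2n/r$.

Suppose that $\nabla w(\xi_0)=0$. Then $H_w(\xi_0)\xi_0=0$, so $r<n$ and $\sigma>2$. Apply \eqref{eq:leaf} in a half-space, with $y=\xi_0$ and $v=(\tau-1)\xi_0$, $0<\tau<1$. It gives $|H_w(\xi_0)|\le C\tau^{\sigma-2}|H_w(\xi_0)|$. As $\tau\to0$, this contradicts $r\ge1$.

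By nonstationary phase, $k_j$ therefore has $L^q$ norm $O(2^{-j})$ outside an annulus
\begin{equation}\label{eq:annuli}
A_j=\{C^{-1}2^{j(\sigma-1)}\le|x|\le C2^{j(\sigma-1)}\}.
\end{equation}
These annuli have bounded overlap. Hence $\|\Fi m_L\|_{L^q}\lesssim L^{1/q}=L^{1-\delta}$.

\emph{The case $\sigma=1$.} If $\nu=0$, then $1\le r\le n-1$ and $d(1,q)>0$, so the limit case does not occur with $p=1$. If $\nu=1$, then $d(1,q)=\frac{n+1}2-\frac1q$, so $(n,q)$ is $(1,\infty)$, $(2,2)$ or $(3,1)$. For $(2,2)$, Plancherel's theorem gives $\|m_L\|_{M_1^2}\approx L^{1/2}$. In the other two cases the bound $O(L)$ is trivial, and we must improve it to $O(1)$ when $w$ is a norm. For $n=1$, a norm is $c|\xi|$, and $\Fi e_1$ is a bounded function. The case $n=3$ is treated next.

\subsection{Norms in three dimensions}
By an even conic partition of unity and rotations, it suffices to treat $\eta(y)m_L(\xi)$, where $\xi=\tau(y,1)$, $\tau\in\R$ and $\eta\in\mathcal C_c^\infty(\R^2)$. Then $d\xi=\tau^2d\tau\,dy$ and $w=|\tau|F(y)$, where $F=w(\cdot,1)$ is convex.

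Replacing $\psi_k(\xi)$ by $\psi_k(\tau)$ in the definition of $m_L$ changes it only where $|\xi|\approx1$ or $|\xi|\approx2^L$. This costs $O(1)$, by \eqref{eq:dyadic}. Moreover, $2ie_1$ is the sum of $e^{i\tau F}/(\tau F)$ and its reflection under $\xi\mapsto-\xi$. After absorbing $1/F$ into $\eta$, we must bound in $L^1(\R^3)$, uniformly in $L$, the function
\begin{equation}\label{eq:sum}
\sum_{k=1}^L\int_\R e^{i\tau x_3}\psi_k(\tau)\,\tau\int e^{i\tau(x'\cdot y+F(y))}\eta(y)\,dy\,d\tau.
\end{equation}
Let $D=\det F''\ge0$, and fix a small $\epsilon>0$. In the $k$-th term put $\lambda=2^k$, and split $\eta$ into $\eta\,\chi_0(\lambda^\epsilon D)$ and $\eta_k=\eta\,(1-\chi_0(\lambda^\epsilon D))$.

Cover the support of the first part by discs of radius $\lambda^{-\epsilon}$. On each disc, $|F''e|\lesssim\lambda^{-\epsilon/2}$ for some fixed unit vector $e$. Subdivide smoothly into rectangles with side $\lambda^{-1/2+\epsilon/4}$ along $e$ and side $\lambda^{-1/2}$ along $e^\perp$. There are $O(\lambda^{1-\epsilon/4})$ rectangles in all.

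On each rectangle, $\lambda F$ is affine up to a function that is bounded with all its normalized derivatives. The corresponding multiplier is thus $\lambda^{-1}$ times a character times a bump function adapted to a parallelepiped. Its norm in $M_1^1$ is $O(\lambda^{-1})$. So the first parts contribute $\sum_k2^{-k\epsilon/4}\lesssim1$.

We turn to $\eta_k$. Let $V$ be the image under $-\nabla F$ of the set where $D>0$, within a fixed disc around $\supp\eta$. By convexity, for $x'\in V$ the phase $x'\cdot y+F(y)$ has exactly one critical point $y(x')$. Let $u(x')$ be the critical value, and put $u=0$ outside $V$.

On $\supp\eta_k$ we have $F''\gtrsim\lambda^{-\epsilon}$. We cut this support into $O(\lambda^{4\epsilon})$ discs of radius $\lambda^{-2\epsilon}$. On each of them, stationary or nonstationary phase applies with constants $O(\lambda^{C\epsilon})$, where $C$ does not depend on $\epsilon$. For $|\tau|\approx\lambda$, of either sign, we obtain
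\begin{gather*}
\tau\int e^{i\tau(x'\cdot y+F)}\eta_k\,dy=e^{i\tau u(x')}\Big(2\pi i\,1_V(x')\,(D^{-1/2}\eta_k)(y(x'))+\varrho_k(\tau,x')\Big),\\
|\varrho_k|+\lambda|\partial_\tau\varrho_k|\lesssim\lambda^{-1+C\epsilon}\langle x'\rangle^{-3}.
\end{gather*}
The leading constant is the same for both signs of $\tau$ because $F''$ is positive definite. By \eqref{eq:Bern} in the variable $\tau$, the remainders contribute $\sum_k2^{-k(1-C\epsilon)}\lesssim1$ to the $L^1$ norm of \eqref{eq:sum}.

For fixed $x'$, the numbers $1-\chi_0(2^{k\epsilon}D(y(x')))$ are monotone in $k$ and lie in $[0,1]$. Summation by parts shows that $\sum_{k=1}^L(1-\chi_0(2^{k\epsilon}D))\psi_k(\tau)$ is bounded in $M_1^1(\R)$. So the leading terms contribute at most a constant times
\[ \int_V(D^{-1/2}|\eta|)(y(x'))\,dx'=\int D^{1/2}|\eta|\,dy<\infty. \]
This completes the proof of the estimates from above.

\section{Optimality of the estimates}\label{sec:opt}

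\subsection{The power of $\Lambda$}\label{sec:power}
We use \eqref{eq:test} with $C\le h\le R/C$, where $C$ is large. By \eqref{eq:b}, we may replace $b_\pm$ by $1$ with relative error $O((h/R)^\theta)$. If $\nu=1$, the term containing $e^{-2i\lambda w}$ is of relative size $O(\lambda^{-1})$, by integration by parts. Since $c_t(h\xi)\approx\lambda^{-s}$ is positive, we get
\[ \|m\|_{M_p^q}\gtrsim\lambda^{d-\nu-s}. \]
Take $h=R/C$ if $d>\nu$, and $h=C$ otherwise. This proves \eqref{eq:goal} whenever $\kappa=0$.

\subsection{The logarithm}
Let $d=\nu$, $p=1$ and $\kappa>0$. By \eqref{eq:model}, it suffices to prove that $\|\Fi m_L\|_{L^q}\gtrsim L^\kappa$. The case $\sigma=1$, $n=2$ was settled in \S\ref{sec:limit}.

\emph{The case $\sigma\neq1$.} Put $\hat G_j=2^{-j(n-\nu\sigma)}\psi_*(2^{-j}\xi)e^{iw}$ and $G=\sum_{j=2}^{L-1}G_j$. By \eqref{eq:G} and $d=\nu$, the functions $G_j$ are bounded in $L^{q'}$. Their $L^{q'}$ norms outside the annuli \eqref{eq:annuli} are $O(2^{-j})$. Hence $\|G\|_{L^{q'}}\lesssim L^{1/q'}$. On the other hand,
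\[ \int m_L\overline{\hat G_j}\,d\xi=\int\psi_*\,(2iw)^{-\nu}\,d\xi+O(2^{-j\sigma}). \]
Summing over $j$ and using H\"older's inequality, we get $\|\Fi m_L\|_{L^q}\gtrsim L^{1/q}$.

\emph{The case $\sigma=n=1$.} Here $w(\pm\xi)=c_\pm\xi$ for $\xi>0$, with $c_+\neq c_-$. The imaginary part of $2\pi\Fi m_L(c_+)$ is
\[ \sum_{k=1}^L\int_0^\infty\psi_k(\xi)\sin(c_+\xi)\Big(\frac{\sin c_+\xi}{c_+\xi}-\frac{\sin c_-\xi}{c_-\xi}\Big)d\xi=\frac{L\log2}{2c_+}+O(1). \]

\emph{The case $\sigma=1$, $n=3$.} We claim that, if $w$ is not a norm, there is an open cone on which $\rank H_w=2$ and one of the following holds throughout:
\begin{itemize}
\item[(a)] $w(-\xi)\ne w(\xi)$;
\item[(b)] $w(-\xi)=w(\xi)$, and $H_w$ has eigenvalues of both signs.
\end{itemize}
This is clear if $H_w$ has eigenvalues of both signs at some point. Otherwise, the closed surface $\{w=1\}$ has nonnegative Gaussian curvature, so it is convex by the theorem of Chern and Lashof \cite{CL}. Then $w$ is the support function of a convex body $Q$, and $\nabla w$ maps the unit sphere onto $\partial Q$.

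Let $U$ be the set where the rank is $2$. By the area formula, $\nabla w(U)$ is dense in $\partial Q$. If $w(-\xi)=w(\xi)$ on $U$, then $\nabla w(U)\subset-Q$. Hence $Q=-Q$ and $w$ is a norm, which we excluded. So (a) holds on some open subcone of $U$, and the claim is proved.

We may assume that the cone contains $(0,0,1)$. Write again $\xi=\tau(y,1)$ and $F=w(\cdot,1)$, and let $\varsigma$ be the signature of $F''(0)$. Take $\eta\ge0$, not identically zero, supported in a small neighborhood of $y=0$, and put
\[ \hat G=\eta(y)\,\tau^{-2}e^{i\tau F(y)}\Psi(\tau),\qquad\Psi=1_{(0,\infty)}\sum_{k=3}^{L-2}\psi_k. \]
By stationary phase in $y$, uniformly in $x$ and $L$,
\[ e^{-i\pi\varsigma/4}G(x)=c(x')\int_0^\infty e^{i\tau(x_3+u(x'))}\Psi(\tau)\,\frac{d\tau}\tau+O(1), \]
where $c$ and $u$ are real and $c$ is bounded. Truncated sine integrals are uniformly bounded. Therefore $\operatorname{Im}(e^{-i\pi\varsigma/4}G)$ is bounded uniformly in $L$. Pairing this function with $\Fi m_L$, we find
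\[ \|\Fi m_L\|_{L^1}\gtrsim\big|e^{i\pi\varsigma/4}I_+-e^{-i\pi\varsigma/4}I_-\big|, \]
where $I_+=\int m_L\overline{\hat G}\,d\xi$ and $I_-=\int m_L(-\xi)\hat G(\xi)\,d\xi$. Integration in $\tau$ gives
\[ I_+=\frac{L\log2}{2i}\int\frac\eta F\,dy+O(1). \]
In case (a), every term of $I_-$ oscillates in $\tau$, so $I_-=O(1)$. In case (b), $\varsigma=0$ and $I_-=\overline{I_+}$. In both cases $\|\Fi m_L\|_{L^1}\gtrsim L$. This completes the proof of Theorems~\ref{thm:S} and~\ref{thm:W}.

\subsection{Proof of Theorem~\ref{thm:nec}}
Let $h=R/C$ and $\lambda=h^\sigma\approx\Lambda$. Let $T$ be a box centered at a unit vector $\xi_0$, contained in $\{1/2<|\xi|<2\}$, with sides $\gtrsim\lambda^{-1/2}$. Assume that on $T$ the function $\lambda w$ is affine, up to a function bounded with all its normalized derivatives.

Let $\psi_T\ge0$ be a bump function adapted to $T$. Apply $m(h\,\cdot)$ to $\Fi\psi_T$, and pair the result with $\Fi(\psi_Te^{i\lambda w})$. These two functions have norms $O(|T|^{1-1/p})$ in $L^p$ and $O(|T|^{1/q})$ in $L^{q'}$, respectively. As in \S\ref{sec:power}, the pairing has size $\lambda^{-\nu}|T|$; the relative size of the term containing $e^{-2i\lambda w}$ is now $O(\lambda^{-1/2})$. Hence
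\[ \|m\|_{M_p^q}\gtrsim\Lambda^{\frac n\sigma\delta-\nu}\,|T|^\delta. \]

In (i), choose $\xi_0$ where the rank is less than $r$. If $\sigma\ne1$, give $T$ the side $\lambda^{-1/3}$ along a null vector of $H_w(\xi_0)$, and $\lambda^{-1/2}$ in the other directions. If $\sigma=1$, do the same in $\xi_0^\perp$, and take a side of fixed length along $\xi_0$. In both cases $|T|\approx\lambda^{-r/2+1/6}$. Since $d=\frac n\sigma\delta-\frac r2\delta$ when $q=p'$, we get $\|m\|_{M_p^q}\gtrsim\Lambda^{d-\nu+\delta/6}$.

In (ii), take $\xi_0=(0,\dots,0,1)$, a side of fixed length along $\xi_0$, and the other sides of length $\lambda^{-1/(2N)}$. Then $\|m\|_{M_p^q}\gtrsim\Lambda^{n\delta-(n-1)\delta/(2N)}$. The exponent exceeds $d_+$ for large $N$, because $d_+<n\delta$ when $p<2<q$. \qed

\section{Proofs of Lemmas~\ref{lem:leaf}--\ref{lem:vol}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:leaf}]
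Near a point of $U$, the map $\nabla w$ is a submersion onto a manifold of dimension $r$. The tangent space at $y$ of its fiber is $\ker H_w(y)$. Since $H_w$ is symmetric, this is the normal space of that manifold at $\nabla w(y)$, and so it is constant along the fiber. Thus the fibers are locally affine planes.

It follows that $\nabla w$ and $\Pi$ are constant on any segment $[y,\Theta_v(y)]$ contained in $U$. The segments starting at nearby points are then also contained in $U$. Differentiating $\nabla w\circ\Theta_v=\nabla w$ gives \eqref{eq:leaf}.

Now let $\Theta_v(y)\in\Omega$, and suppose that the segment first leaves $U$ at $\Theta_{\tau v}(y)$, with $0<\tau\le1$. By continuity, \eqref{eq:leaf} holds with $\tau v$ in place of $v$. So the rank at that point is at least $r$, a contradiction.
\end{proof}

We use the following standard facts. ``Bounded'' means bounded in terms of the dimension and of the complexity of the data.
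\begin{itemize}
\item[(S1)] Given a semialgebraic family of compact sets with finitely many marked closed subsets, there is a finite list of simplicial complexes with marked subcomplexes such that each member is the image of one of them under a semialgebraic homeomorphism of bounded complexity. This combines triangulation with Hardt's triviality theorem \cite[\S\S9.2--9.3]{BCR}.
\item[(S2)] Continuous semialgebraic maps carry simplicial chains to semialgebraic chains and commute with the boundary. Stokes' formula holds for these chains \cite{HLTV}.
\item[(S3)] A semialgebraic set has a bounded number of components. If it has dimension $n$ and lies in a fixed ball, its $n$-dimensional volume is bounded \cite{YC}.
\item[(S4)] A semialgebraic surjection has a semialgebraic section of bounded complexity. A semialgebraic map on a subset of $\R^n$ is $\mathcal C^1$ outside a closed null set \cite{BCR,YC}.
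\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:contour}]
Put $\Phi(\zeta)=iP(\zeta)-R\sum_j\zeta_j^2$ and $u=-\operatorname{Re}\Phi$. Let $\mathcal B=\{\zeta\in\C^n:|\zeta|\le2\}$ and $\mathcal Y=\{\zeta\in\mathcal B:u\ge R\}$. On $\mathcal B$, the gradient of $u$ in $\R^{2n}$ has length $|i\nabla P-2R\zeta|\ge R$. On the real ball $\overline{B_1}$ we have $u\ge0$, and $u=R$ on its boundary.

The flow of $\nabla u/|\nabla u|$ for time $1$ therefore carries $\overline{B_1}$ into $\mathcal Y$. It keeps this ball inside $\mathcal B$, and its boundary inside $\mathcal Y$. Hence $\overline{B_1}$ represents the zero class in $H_n(\mathcal B,\mathcal Y)$.

The flow gives no uniform control of volumes, so we choose another chain. Apply (S1) to the family of triples $(\mathcal B,\mathcal Y,\overline{B_1})$, parametrized by the pairs $(P,R)$ that satisfy the hypothesis. In each of the finitely many complexes, fix simplicial chains with $\overline{B_1}=\partial\Gamma+\Sigma$, where $\Sigma$ lies in the subcomplex corresponding to $\mathcal Y$. By (S2) and (S3), this relation passes to every member of the family, and the image of $\Sigma$ has bounded volume, counted with multiplicity.

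The form $e^\Phi d\zeta_1\wedge\dots\wedge d\zeta_n$ is closed. So its integral over $\overline{B_1}$ equals its integral over the image of $\Sigma$, where $|e^\Phi|\le e^{-R}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vol}]
Call the set $\mathcal A$. By (S4), there is a semialgebraic map $\zeta:\mathcal A\to E$ of bounded complexity such that $x=f(\zeta(x))+e(x)$, with $e(x)\in\C^n$ and $|e(x)|<R_1$. Almost everywhere in $\mathcal A$,
\[ dx_1\wedge\dots\wedge dx_n=\sum_{I\subset\{1,\dots,n\}}\pm\bigwedge_{j\in I}d(f_j\circ\zeta)\wedge\bigwedge_{j\notin I}de_j. \]
Let $g_1,\dots,g_n$ be complex semialgebraic functions on $\mathcal A$ of bounded complexity, with values in discs of radii $\rho_1,\dots,\rho_n$. Then
\begin{equation}\label{eq:area}
\int_{\mathcal A}|dg_1\wedge\dots\wedge dg_n|\lesssim\rho_1\cdots\rho_n.
\end{equation}
Indeed, after splitting into real and imaginary parts, this follows from the area formula. Regular preimages are isolated, so their number is bounded by (S3).

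The functions $f_j\circ\zeta$ take values in discs of radius $2R_2$. By \eqref{eq:area}, a term with $|I|\le l$ contributes $O(R_2^{|I|}R_1^{n-|I|})$ to $|\mathcal A|$.

If $|I|>l$, the form $\bigwedge_{j\in I}d(f_j\circ\zeta)$ is a combination of the forms $\bigwedge_{j\in I'}d\zeta_j$ with $|I'|=|I|$. The coefficients are minors of $f'$, which are bounded by $N$. By \eqref{eq:area}, such a term contributes $O(R_1^{n-|I|})$. All these quantities are $O(R_2^lR_1^{n-l})$.
\end{proof}

\end{document}
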